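\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\renewcommand{\phi}{\varphi}

\title{Elementary mixing bounds for the upper triangular matrix walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peres and Sly proved that the upper triangular matrix walk mixes in $O(n^2)$
steps over $\F_2$ and in $O(n^2\log q)$ steps over $\F_q$. We give a short,
self-contained proof of both bounds. The spectral gap of the East model and the
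large deviation estimate for Markov chains are replaced by a one-step
inequality, which is checked in four cases. A second one-step inequality removes
the factor $\log q$, as Peres and Sly conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and a finite field $\F_q$, and write $G_n(q)$ for the group of
$n\times n$ upper triangular matrices over $\F_q$ with unit diagonal. We consider
the walk on $G_n(q)$ which picks $i\in\{1,\dots,n-1\}$ and $a\in\F_q$ uniformly
at random and adds $a$ times row $i+1$ to row $i$. For $q=2$ this is the lazy
upper triangular walk. Our purpose is to give an elementary proof of the
following theorem of Peres and Sly~\cite{PS}.

\begin{maintheorem}\label{t:main}
The lazy upper triangular walk on $G_n(2)$ has mixing time $\tmix\le Cn^2$, where
$C$ is an absolute constant.
\end{maintheorem}

The proof gives $\tmix\le 71n^2+144n$. The order $n^2$ cannot be improved, for a
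well-known reason recalled at the end of the paper.

\subsection{Background}

Walks by adjacent row operations go back to Zack~\cite{Zack} and to Diaconis and
Saloff-Coste~\cite{DSC}, who kept $n$ fixed and used the multipliers $a=\pm1$.
For growing $n$, Stong~\cite{Stong} found the order of the spectral gap, which
gives $\tmix=O(n^3)$ when $q=2$. Arias-Castro, Diaconis and Stanley~\cite{ADS}
studied the problem through super-characters. For uniform multipliers,
Coppersmith and Pak~\cite{CP} obtained the order $n^2$ when $q$ is large compared
with $n$. Peres and Sly deduced Theorem~\ref{t:main} from the following bound,
which they stated for prime $q$. Our proof covers it with no extra work.

\begin{maintheorem}\label{t:generalQ}
For all $n$ and $q$ the walk on $G_n(q)$ has $\tmix\le Cn^2\log q$, where $C$ is
an absolute constant.
\end{maintheorem}

The argument of~\cite{PS} has two parts. The first uses linearity to show that
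the walk has mixed once certain random vectors span, and tests for spanning
against one vector $b$ at a time. The second bounds the probability that a test
fails. It rests on the spectral gap of the East model~\cite{AD}, a further gap
estimate at densities close to one~\cite{CMRT}, a transfer of these to a
$q$-state model, and Lezaud's large deviation inequality~\cite{Lezaud}. All this
is done in continuous time, and a comparison theorem returns to discrete time.

We keep the first part, which is the idea of Peres and Sly. We apply it to rows
instead of columns, as Nestoridi and Sly~\cite{NS} did for the walk over
$\mathbb Z/m\mathbb Z$, so that no time reversal is needed. Our contribution is
to replace the entire second part by the direct calculation in
Proposition~\ref{p:front}. Sections~\ref{s:prelim} and~\ref{s:proof} contain the
whole proof of Theorems~\ref{t:main} and~\ref{t:generalQ} and use no outside
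results.

Peres and Sly conjectured that the factor $\log q$ is unnecessary. It comes from
a union bound over $b$. In Section~\ref{s:uniform}, which is not needed for the
first two theorems, we avoid this bound by following the dimension of the space
of failed tests. This proves the conjecture, which to our knowledge was open.

\begin{maintheorem}\label{t:uniform}
For all $n$ and $q$ the walk on $G_n(q)$ has $\tmix\le Cn^2$, where $C$ is an
absolute constant.
\end{maintheorem}

\subsection{The East model}

Let the row operations act on a column vector $z$. An update at site $k$ makes
$z_k$ uniform if $z_{k+1}\ne0$, and has no effect otherwise. This is the
$q$-state East model of~\cite{ADS,PS}. Its first nonzero site is called the
\emph{front}, and what we need to show is that the front moves toward site~$1$ at
a positive speed.

An update just ahead of the front advances it with probability $1-1/q$, while an
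update at the front sends it back with probability at most $1/q$. For $q\ge3$ the
front can therefore be compared with a biased random walk. Such comparisons
appear in~\cite{GLM} and, for odd $m$, in~\cite{NS}. For $q=2$ the bias vanishes,
and these papers, like the studies of the front in~\cite{Blondel,GM}, rely on the
spectral gap. However, the front cannot retreat at all when the site behind it is
zero, a fact reflected in Blondel's formula for its speed~\cite{Blondel}. We show
that it suffices to discount the usual exponential Lyapunov function by a
constant factor in this situation.

\section{Preliminaries}\label{s:prelim}

Let $(i_t,a_t)_{t\ge1}$ be independent and uniform on
$\{1,\dots,n-1\}\times\F_q$, and let $E_{i,j}$ be the matrix units. The walk is
\[
X_0=I,\qquad X_t=g_tX_{t-1},\qquad\text{where } g_t=I+a_tE_{i_t,i_t+1}.
\]
With $\pi$ the uniform measure on $G_n(q)$, put
\[
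d(T)=\max_{S\subset G_n(q)}\big(\P(X_T\in S)-\pi(S)\big),\qquad
\tmix=\min\{T: d(T)<1/(2e)\}.
\]
The walk started at $x$ is $X_tx$, so $d(T)$ is the total variation distance to
$\pi$ from every starting point. For $0\le i\le n$ let
\[
V_i=\{z\in\F_q^n: z_1=\dots=z_i=0\}.
\]

\subsection{The front of the East model}

The front of a nonzero $z\in\F_q^n$ is $R=R(z)=\min\{k:z_k\neq0\}$. With the
convention $z_{n+1}=z_{n+2}=0$, define
\[
\phi(z)=\begin{cases}
(4/3)^{R} & \text{if } z_{R+1}\ne0,\\[2pt]
\frac89\,(4/3)^{R} & \text{if } z_{R+1}=0.
\end{cases}
\]

\begin{proposition}\label{p:front}
If $z\neq0$ and $R(z)\ge2$ then
\begin{equation}\label{e:drift}
\E\,\phi(g_1z)\le\Big(1-\frac1{72n}\Big)\phi(z).
\end{equation}
Consequently, for $1\le i\le n-1$ and every nonzero $b\in V_i$,
\begin{equation}\label{e:front}
\P\big(X_tb\in V_i\text{ for all }t\le T\big)
\le\Big(\frac43\Big)^{n-i}\Big(1-\frac1{72n}\Big)^T.
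\end{equation}
\end{proposition}

\begin{proof}
Let $\Delta_k$ be the mean of $\phi(g_1z)/\phi(z)-1$ given $i_1=k$. We have
$\Delta_k=0$ for $k<R-1$, since then $z_{k+1}=0$, and for $k>R+1$, since then
$z_1,\dots,z_{R+1}$ are untouched. Write $r=1/q$ and $p=1-r$. If $z_{k+1}\ne0$,
an update at $k$ makes $z_k$ zero with probability $r$ and nonzero with
probability $p$. Writing $*$ for a nonzero entry, we read off the remaining
$\Delta_k$ from the definition of $\phi$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|c}
(z_R,z_{R+1},z_{R+2}) & \Delta_{R-1} & \Delta_R & \Delta_{R+1} & \text{sum}\\
\hline
(*,0,0) & p(\frac34\cdot\frac98-1) & 0 & 0 & -\frac5{32}p\\
(*,0,*) & p(\frac34\cdot\frac98-1) & 0 & p(\frac98-1) & -\frac1{32}p\\
(*,*,0) & p(\frac34-1) & r(\frac43\cdot\frac89-1) & 0 & -\frac14p+\frac5{27}r\\
(*,*,*) & p(\frac34-1) & r(\frac43-1) & r(\frac89-1) & -\frac14p+\frac29r
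\end{array}
\]
Every nonzero $\Delta_k$ here has $k\ge R-1\ge1$ and $z_{k+1}\neq0$, so it belongs
to a site $k\in\{1,\dots,n-1\}$. As $r\le\frac12\le p$, each sum is at most
$-\frac1{72}$. Averaging over the $n-1$ sites gives~\eqref{e:drift}.

Let $\cS_t$ be the event that $X_sb\in V_i$ for all $s\le t$. On $\cS_t$ the
vector $X_tb$ is nonzero and its front is at least $i+1\ge2$. Since
$\cS_{t+1}\subset\cS_t$, inequality~\eqref{e:drift} shows that
$\E[\phi(X_tb)\one_{\cS_t}]$ shrinks by a factor $1-\frac1{72n}$ or better at each
step. Initially it is at most $(4/3)^n$, and on $\cS_T$ we have
$\phi(X_Tb)\ge\frac89(4/3)^{i+1}\ge(4/3)^i$. This gives~\eqref{e:front}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Fix $T$, and write $X_t(i)$ for row $i$ of $X_t$ and $e_i$ for the $i$th standard
basis vector. By the definition of the walk,
\begin{equation}\label{e:row}
X_T(i)=e_i+\sum_{t\le T:\ i_t=i}a_t\,X_{t-1}(i+1),\qquad 1\le i\le n-1.
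\end{equation}
The vectors $X_{t-1}(i+1)$ appearing in this sum lie in $V_i$. Let $\cA_i$ be the
event that they span $V_i$.

\begin{proposition}\label{p:rows}
We have $d(T)\le\sum_{i=1}^{n-1}\P(\cA_i^c)$.
\end{proposition}

\begin{proof}
Let $\cF_i$ be generated by all the indices $i_t$ together with those $a_t$ for
which $i_t>i$. It determines rows $i+1,\dots,n$ at all times, and hence the events
$\cA_i,\dots,\cA_{n-1}$. Given $\cF_i$, the coefficients $a_t$ in~\eqref{e:row}
are independent and uniform. So on $\cA_i$ the row $X_T(i)$ is conditionally
uniform on $e_i+V_i$.

Fix $x\in G_n(q)$. Let $\cC_i$ be the event that $\cA_k$ holds and $X_T(k)=x(k)$
for all $i\le k\le n-1$, so that $\P(\cC_n)=1$. Since $\cC_{i+1}\in\cF_i$,
\[
\P(\cC_i)=\frac{\P(\cA_i\cap\cC_{i+1})}{|V_i|}\le\frac{\P(\cC_{i+1})}{|V_i|}.
\]
Therefore
\[
\P\big(\{X_T=x\}\cap\cA_1\cap\dots\cap\cA_{n-1}\big)=\P(\cC_1)
\le\prod_{i=1}^{n-1}\frac1{|V_i|}=\pi(x).
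\]
Summing over $x\in S$ gives $\P(X_T\in S)\le\pi(S)+\sum_i\P(\cA_i^c)$.
\end{proof}

\begin{proposition}\label{p:span}
If $\cA_i$ fails, then some nonzero $b\in V_i$ satisfies $X_tb\in V_i$ for all
$t\le T$.
\end{proposition}

\begin{proof}
If the vectors in~\eqref{e:row} do not span $V_i$, there is a nonzero $b\in V_i$
with $X_{t-1}(i+1)\cdot b=0$ whenever $t\le T$ and $i_t=i$. Suppose inductively
that $z=X_{t-1}b\in V_i$. Step $t$ adds $a_tz_{i_t+1}$ to coordinate $i_t$. If
$i_t>i$, the first $i$ coordinates are untouched. If $i_t<i$, then $z_{i_t+1}=0$
because $z\in V_i$. If $i_t=i$, then $z_{i+1}=X_{t-1}(i+1)\cdot b=0$. In each case
$X_tb\in V_i$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:generalQ}]
Combine Propositions~\ref{p:rows} and~\ref{p:span}, and apply~\eqref{e:front} to
each of the $q^{n-i}-1$ nonzero vectors of $V_i$. This yields
\[
d(T)\le\sum_{i=1}^{n-1}\Big(\frac{4q}3\Big)^{n-i}\Big(1-\frac1{72n}\Big)^T
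\le\Big(\frac{4q}3\Big)^{n}\Big(1-\frac1{72n}\Big)^T.
\]
The right side is at most $e^{-2}<1/(2e)$ once $T\ge72n^2\log(4q/3)+144n$. This
proves Theorem~\ref{t:generalQ}, and Theorem~\ref{t:main} is the case $q=2$.
\end{proof}

\begin{remark*}
If the walk is also made to hold with probability $\frac12$, then it takes a
$\mathrm{Binomial}(T,\frac12)$ number of steps by time $T$. Averaging over this
number turns a bound $d(T)\le M(1-\gamma)^T$ into $M(1-\gamma/2)^T$. All three
theorems thus hold under that convention for laziness as well.
\end{remark*}

\section{Proof of Theorem~\ref{t:uniform}}\label{s:uniform}

By Theorem~\ref{t:main} we may assume that $q\ge3$. Fix $1\le i\le n-1$ and define
subspaces
\[
K_0=V_i,\qquad K_t=(g_tK_{t-1})\cap V_i.
\]
Thus $K_T$ consists of the vectors $X_Tb$ such that $X_tb\in V_i$ for all
$t\le T$. By Proposition~\ref{p:span}, $K_T\ne\{0\}$ whenever $\cA_i$ fails. For a
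subspace $K\subset V_i$ and $i-1\le k\le n$ put
\[
h_k=\dim(K\cap V_k),\qquad u_k=2^{h_k}-1,\qquad
\Psi(K)=\sum_{k=i}^{n-1}\Big(\frac43\Big)^ku_k.
\]
Note that $u_n=0$ and $u_{i-1}=u_i$. The numbers $h_k$ behave like the height
function of a biased exclusion process, and weighting such heights exponentially
is a known device; see Greenberg, Pascoe and Randall~\cite{GPR}. A link between
the matrix walk and exclusion already appears in~\cite{CP}.

\begin{proposition}\label{p:subspace}
Let $q\ge3$, let $K\subset V_i$ be a subspace and let $K'=(g_1K)\cap V_i$. Then
$\E\,\Psi(K')\le(1-\frac1{18n})\Psi(K)$.
\end{proposition}

\begin{proof}
We use primes for quantities attached to $K'$. Fix $i\le k\le n-1$, so that
$h_k'=\dim(K\cap g_1^{-1}V_k)$. If $i_1\ne k$ then $g_1$ preserves $V_k$, and
$h_k'=h_k$.

Suppose that $i_1=k$, in which case
$g_1^{-1}V_k=\{z\in V_{k-1}:z_k+a_1z_{k+1}=0\}$. Let $W\subset\F_q^2$ be the image
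of $K\cap V_{k-1}$ under $z\mapsto(z_k,z_{k+1})$. The kernel of this map is
$K\cap V_{k+1}$, so $\dim W=h_{k-1}-h_{k+1}$ and
\[
h_k'-h_{k+1}=\dim\{(x,y)\in W: x+a_1y=0\}.
\]
The right side is $0$ if $\dim W=0$ and is $1$ if $\dim W=2$. If $\dim W=1$, it is
$1$ for at most one value of $a_1$, an event of probability at most $\frac13$, and
is $0$ otherwise. In all three cases the mean of $2^{h_k'-h_{k+1}}$ is at most
$\frac23+\frac13\,2^{\dim W}$. In other words,
\[
\E[u_k'\mid i_1=k]\le\tfrac23u_{k+1}+\tfrac13u_{k-1}.
\]
Write $\Psi=\Psi(K)$ and $\beta=(4/3)^iu_i\ge0$. Summing over $k$, shifting
indices, and using $u_n=0$ and $u_{i-1}=u_i$, we get
\begin{align*}
(n-1)\big(\E\,\Psi(K')-\Psi\big)
&\le\sum_{k=i}^{n-1}\Big(\frac43\Big)^k
   \Big(\frac23u_{k+1}+\frac13u_{k-1}-u_k\Big)\\
&\le\frac12(\Psi-\beta)+\Big(\frac13\beta+\frac49\Psi\Big)-\Psi
 \le-\frac1{18}\Psi.\qedhere
\end{align*}
\end{proof}

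\begin{proof}[Proof of Theorem~\ref{t:uniform}]
We have $\Psi(K_0)\le\sum_{k\ge i}(4/3)^k2^{n-k}=3\,(4/3)^i\,2^{n-i}$, while
$\Psi(K)\ge(4/3)^i$ for every $K\ne\{0\}$. Proposition~\ref{p:subspace} and
Markov's inequality give
\[
\P(\cA_i^c)\le\P\big(K_T\ne\{0\}\big)\le3\cdot2^{n-i}\Big(1-\frac1{18n}\Big)^T.
\]
By Proposition~\ref{p:rows}, $d(T)\le3\cdot2^n(1-\frac1{18n})^T$, and so
$\tmix\le Cn^2$.
\end{proof}

\begin{remark*}
The matching lower bound is also uniform in $q$. The front of the last column of
$X_t$ starts at $n$. In each step it decreases by at most one, and does so with
probability at most $1/(n-1)$. By Markov's inequality, the $(1,n)$ entry of $X_T$
is nonzero with probability at most $T/(n-1)^2$. Under $\pi$ this probability is
at least $\frac12$. Hence $d(T)\ge\frac12-T/(n-1)^2$ and $\tmix\ge(n-1)^2/4$.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{AD}
D.~Aldous and P.~Diaconis, \emph{The asymmetric one-dimensional constrained Ising
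model: rigorous results}, J. Stat. Phys. \textbf{107} (2002), 945--975.

\bibitem{ADS}
E.~Arias-Castro, P.~Diaconis and R.~Stanley, \emph{A super-class walk on
upper-triangular matrices}, J. Algebra \textbf{278} (2004), 739--765.

\bibitem{Blondel}
O.~Blondel, \emph{Front progression in the East model}, Stochastic Process. Appl.
\textbf{123} (2013), 3430--3465.

\bibitem{CMRT}
N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli, \emph{Kinetically
constrained spin models}, Probab. Theory Related Fields \textbf{140} (2008),
459--504.

\bibitem{CP}
D.~Coppersmith and I.~Pak, \emph{Random walk on upper triangular matrices mixes
rapidly}, Probab. Theory Related Fields \textbf{117} (2000), 407--417.

\bibitem{DSC}
P.~Diaconis and L.~Saloff-Coste, \emph{Moderate growth and random walk on finite
groups}, Geom. Funct. Anal. \textbf{4} (1994), 1--36.

\bibitem{GLM}
S.~Ganguly, E.~Lubetzky and F.~Martinelli, \emph{Cutoff for the East process},
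Comm. Math. Phys. \textbf{335} (2015), 1287--1322.

\bibitem{GM}
S.~Ganguly and F.~Martinelli, \emph{Upper triangular matrix walk: cutoff for
finitely many columns}, Random Structures Algorithms \textbf{55} (2019), 313--341.

\bibitem{GPR}
S.~Greenberg, A.~Pascoe and D.~Randall, \emph{Sampling biased lattice
configurations using exponential metrics}, Proc. ACM--SIAM Symposium on Discrete
Algorithms (2009), 76--85.

\bibitem{Lezaud}
P.~Lezaud, \emph{Chernoff-type bound for finite Markov chains}, Ann. Appl. Probab.
\textbf{8} (1998), 849--867.

\bibitem{NS}
E.~Nestoridi and A.~Sly, \emph{The random walk on upper triangular matrices over
$\mathbb Z/m\mathbb Z$}, Probab. Theory Related Fields \textbf{187} (2023),
571--601.

\bibitem{PS}
Y.~Peres and A.~Sly, \emph{Mixing of the upper triangular matrix walk}, Probab.
Theory Related Fields \textbf{156} (2013), 581--591.

\bibitem{Stong}
R.~Stong, \emph{Random walks on the groups of upper triangular matrices}, Ann.
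Probab. \textbf{23} (1995), 1939--1949.

\bibitem{Zack}
M.~Zack, \emph{A random walk on the Heisenberg group}, thesis, University of
California, San Diego.

\end{thebibliography}
\end{document}
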